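# Synthesising Strategies under Regular Indistinguishability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider infinite games in which a two-tape automaton specifies the histories that a player with perfect recall cannot tell apart. We prove that strategy synthesis is decidable for all such games and all $\omega$-regular winning conditions, and that finite-state strategies suffice. This settles a problem left open by Berwanger, Doyen, and Soullard, who solved the case of full-information protocols with visible winning conditions.

The proof has two parts: $(i)$ a bound on how often the player's knowledge about a fixed prefix of the play can change, and $(ii)$ a reduction to a perfect-information game in which Nature may revise each past move a bounded number of times.

We also determine the complexity. For automata with $n$ accepting states the problem is $n$-EXPTIME-complete, and in general it is TOWER-complete. Finally, every game in this class has a rectangular morphism, whereas adding a second active player makes synthesis undecidable even if that player has perfect information.

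## 1 Introduction

A reactive program must meet its specification against every behaviour of its environment. Constructing such a program amounts to finding a winning strategy in an infinite game against Nature. If the player sees all moves and the specification is $\omega$-regular, this can be done by an algorithm [BL69]. The same holds if she receives one of finitely many observations at each stage, by the powerset construction and its refinements [Rei84, CDHR07].

A finite observation alphabet limits how much can be learnt in one stage. It cannot describe a process that is handed the whole log of another process after a long disconnection. A more liberal approach is to specify by an automaton which pairs of histories look alike [BMP15]. Berwanger and Doyen [BD23] studied such *regular indistinguishability relations* under synchronous perfect recall. They showed that the tree of information sets may have unbounded branching, so the usual tree-automata methods do not apply.

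The closest earlier work is by Berwanger, Doyen, and Soullard [BDS23, BDS25], on *full-information protocols* (FIP). Here the player occasionally receives the complete views of passive observers. The main theorem of [BDS23] states that synthesis with $k$ observers is $(k+1)$-EXPTIME-complete, for parity conditions whose priorities are visible to the player. The proof builds a finite abstraction, called a rectangular morphism, by induction over coalitions of observers. That paper also shows that some regular relations are not definable by any FIP, and leaves open whether synthesis is decidable for regular relations in general. Doyen and Soullard [DS24] later solved almost-sure Büchi games, assuming that a rectangular morphism is given. In another direction, two active processes that exchange their views over dynamic links are treated in [BBBFS22, BBF+26], with arguments specific to that communication model.

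We solve the general problem. Synthesis is decidable for every regular indistinguishability relation and every $\omega$-regular winning condition, visible or not, and a finite-state winning strategy can be constructed whenever the player can win (Theorem 1). The complexity is governed by a parameter that we call *depth*. Depth $d$ gives a $(d+1)$-EXPTIME-complete problem, and automata with $n$ accepting states give an $n$-EXPTIME-complete one (Theorem 2). A FIP with $k$ observers reduces to a game of depth at most $k$, so the bound of [BDS23] holds without the visibility assumption.

The starting point is a simple observation. Fix a stage $t$, and consider the histories of length $t$ that the player still regards as possible at some later time. This set can be exponentially large, and it shrinks as the play goes on. However, it is always a union of classes of one partition into at most $n$ parts. It therefore shrinks at most $n-1$ times. This bound replaces the hierarchy of coalitions, which has no counterpart in an arbitrary automaton.

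We use the bound to remove imperfect information. The player is shown a history, but Nature may later exchange it for an indistinguishable one, rewriting each move at most $d$ times. The histories converge, and a parity condition evaluates their limit. Since only $d$ revisions of a given prefix are possible, $d$ nested powersets describe this game up to bisimulation.

Several ingredients have precedents. The nested powersets are the back-and-forth types of model theory, and resemble the $k$-trees of van der Meyden [Mey98] and the knowledge sets of [BDS23]. Lexicographically least representatives of information sets are used in [BD23]. Bounded backtracking [DGK06] and winning conditions on the limit of a changing word [Ser06] have been studied for other purposes. Our lower bound adapts the challenge scheme of [BDS23], which rests on nested counters [Sto74, GGMW13]. What is new there is that one automaton state per exponential suffices. The translation from FIP to automata in [BDS23] is exponential in the number of observers.

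Two further results delimit the model. Every game with a regular relation and a regular colouring has a computable rectangular morphism (Theorem 3), so the hypothesis of [DS24] always holds for such games. On the other hand, the decidability of distributed synthesis under hierarchical information [PR90, KV01, BMvdB18] does not extend to regular relations (Theorem 4).

## 2 Basic Notions

For a finite or infinite word $w$, we write $w[t]$ for its $t$-th letter and $w(t)$ for its prefix of length $t$. A *semi-automaton* is a deterministic finite automaton without acceptance condition. Its *state function* maps each word to the state reached on it. A function on words is *regular* if its value is determined by the state function of a semi-automaton.

Let $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. The class $k$-EXPTIME corresponds to time $\exp_k(\mathrm{poly})$. The class TOWER corresponds to towers whose height is elementary in the input size, and its complete problems are defined under elementary reductions [Sch16].

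A sequence of priorities satisfies the *parity condition* if its limit inferior is even. We use the following classical facts.

- **(F1)** A nondeterministic Büchi automaton with $b$ states can be turned, in exponential time, into an equivalent deterministic parity automaton with $2^{O(b\log b)}$ states and $O(b)$ priorities [Pit07].
- **(F2)** In a finite parity game of size $N$ with $p$ priorities, the winner has a positional winning strategy, computable in time $N^{O(p)}$ [Zie98].
- **(F3)** A relation on words that is first-order definable from relations recognised by synchronous automata is effectively recognised by such an automaton [KN95].
- **(F4)** Alternating space $\exp_d(\mathrm{poly})$ coincides with $(d+1)$-EXPTIME [CKS81].

### 2.1 Games with imperfect information

We adopt the model of [BDS23]. There are finite sets $A$ of *actions* and $\Gamma$ of *moves*, and a surjection $\mathrm{act}:\Gamma\to A$. At each stage the player picks an action $a$, and Nature picks a move $c$ with $\mathrm{act}(c)=a$. *Histories* are words in $\Gamma^*$, and *plays* are words in $\Gamma^\omega$.

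*Imperfect information.* An *indistinguishability relation* is an equivalence $\sim$ on $\Gamma^*$ that relates only words of equal length, and such that $\tau c\sim\tau'c'$ implies $\tau\sim\tau'$ (perfect recall) and $\mathrm{act}(c)=\mathrm{act}(c')$. Its classes $[\tau]_\sim$ are the *information sets*. For plays, $\pi\sim\pi'$ means that $\pi(t)\sim\pi'(t)$ for all $t$.

The relation is *regular* if it is recognised by a *two-tape automaton*, that is, a deterministic finite automaton $\mathcal A$ over $\Gamma\times\Gamma$. By perfect recall, all rejecting states can be merged into one sink. Let $\delta(\tau,\tau')$ be the state reached on two histories of equal length. For all words $x,y$,
$$\delta(\tau,\tau')=\delta(\xi,\xi')\quad\text{implies}\quad\bigl(\tau x\sim\tau'y\iff\xi x\sim\xi'y\bigr).\tag{1}$$

*Strategies.* A *strategy* is a map $s:\Gamma^*\to A$ that is constant on information sets. It is *finite-state* if it is a regular function. A history or play $\pi$ *follows* $s$ if $\mathrm{act}(\pi[t])=s(\pi(t-1))$ at all its stages $t$. In that case, every $\pi'\sim\pi$ also follows $s$. The strategy is *winning* for $W\subseteq\Gamma^\omega$ if $W$ contains every play that follows it.

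*Synthesis problem.* An instance is a game $\mathcal G=\langle A,\Gamma,\mathrm{act},\sim,W\rangle$, where $\sim$ is given by a two-tape automaton $\mathcal A$, and $W$ by a nondeterministic Büchi automaton $\mathcal B$ for its complement. The question is whether a winning strategy exists. We write $|\mathcal G|$ for the size of the instance.

A parity or reachability condition on a regular colouring of histories can be put in this form in polynomial time. A colouring is *visible* if it is constant on information sets. We assume visibility only where we say so.

## 3 Hindsight and Depth

For a history $\tau$ and $t\le|\tau|$, define the *hindsight set*
$$H_t(\tau)=\{\tau'(t)\mid\tau'\sim\tau\}.$$
It describes what the player knows at $\tau$ about the first $t$ moves. It contains $\tau(t)$, and perfect recall gives $H_t(\tau c)\subseteq H_t(\tau)$. The number of times it has shrunk along $\tau$ is
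$$\mathrm{sh}_t(\tau)=\bigl|\{\ell\mid t\le\ell<|\tau|,\ H_t(\tau(\ell+1))\ne H_t(\tau(\ell))\}\bigr|.$$
Both $H_t(\tau)$ and $\mathrm{sh}_t(\tau)$ depend only on $t$ and $[\tau]_\sim$. The *depth* of $\sim$, or of the game, is the supremum of $\mathrm{sh}_t(\tau)$ over all $\tau$ and $t$.

For example, suppose that two moves $a,b$ look alike and a third move $c$ discloses the whole history. A hindsight set stays unchanged until the next $c$, and is a singleton from then on. The depth is $1$, although a single move can convey arbitrarily much information.

**Lemma 1.** *An indistinguishability relation recognised by a two-tape automaton with $n$ accepting states has depth at most $n-1$.*

*Proof.* Fix $\tau$ and $t$. Partition the histories $\xi\in[\tau(t)]_\sim$ according to the accepting state $\delta(\tau(t),\xi)$. There are at most $n$ parts.

Let $t\le\ell\le|\tau|$ and write $\tau(\ell)=\tau(t)x$. Then $\xi\in H_t(\tau(\ell))$ if and only if $\tau(t)x\sim\xi y$ for some $y$. By (1), this depends only on the part of $\xi$. Hence the sets $H_t(\tau(\ell))$ form a decreasing chain of nonempty unions of parts, and at most $n-1$ of the inclusions are strict. ∎

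### 3.1 Full-information protocols

For FIP, a better bound is available. A FIP with $k$ observers has players $I=\{0,\dots,k\}$, of whom only Player 0 is active. Each has a regular observation function with values in a finite set $\Sigma$, and the observation of Player 0 determines her last action. A history $\tau$ thus yields a sequence $\hat\beta(\tau)$ of *profiles* in $\Sigma^I$.

A profile $c$ determines, for each coalition $J\subseteq I$, the set $\mathrm{sync}_J(c)\supseteq J$ of players whose views reach $J$ at that stage. This set is monotone in $J$. On profile sequences, the relation $\sim_J$ of a coalition is the intersection of the relations $\sim_i$ of its members. By [BDS23, Lemma 5],
$$\theta c\sim_J\theta'c'\iff\theta\sim_K\theta'\text{ and }c,c'\text{ agree on }K,\qquad\text{where }K=\mathrm{sync}_J(c).\tag{2}$$
In the FIP game, $\tau\sim\tau'$ means $\hat\beta(\tau)\sim_0\hat\beta(\tau')$.

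**Lemma 2.** *For fixed $k$, the synthesis problem for FIP games with $k$ observers reduces in polynomial time to the synthesis problem for games of depth at most $k$.*

*Proof.* As in [BDS23, Section 5.1], we take profiles as moves. The action of a profile is the one determined by its component $0$, or a fixed action if that observation never occurs. By (2), the relation $\sim_0$ is recognised by a two-tape automaton that stores $\{i\mid\theta\sim_i\theta'\}$. Declare the plays in $\hat\beta(\Gamma^\omega\setminus W)$ to be losing. A Büchi automaton of polynomial size recognises them by guessing the original play.

Every strategy $s'$ of the new game gives a strategy $s=s'\circ\hat\beta$ of the original one. Every strategy $s$ arises in this way: put $s'(\theta)=s(\tau)$ if $\theta\sim_0\hat\beta(\tau)$, and use a fixed action if there is no such $\tau$. A play $\pi$ follows $s$ exactly when $\hat\beta(\pi)$ follows $s'$. Thus $s$ is winning if and only if $s'$ is.

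To bound the depth, fix $\theta$ and let $f_i(J)=\mathrm{sync}_J(\theta[i])$. Iterating (2) shows that $H_t(\theta(\ell))$ is the $\sim_J$-class of $\theta(t)$, for $J=f_{t+1}\circ\dots\circ f_\ell(\{0\})$. Each $f_i$ is monotone and satisfies $J\subseteq f_i(J)$. Hence this coalition can only grow with $\ell$, and it changes at most $k$ times. ∎

## 4 Graph Games and Types

This section provides two tools for replacing an infinite graph by a finite one.

### 4.1 Faithful images

A *graph* $\mathcal V$ has a set of nodes, an initial node, and labelled edges. A *bisimulation* is a relation between nodes such that, in every related pair, each edge leaving one node is matched by an edge leaving the other, with the same label and a related target. We write $v\approx w$ if some bisimulation relates $v$ and $w$.

For a map $h$ on nodes, the *image* $h(\mathcal V)$ has an edge from $h(v)$ to $h(v')$ for each edge from $v$ to $v'$, with the same label. Its initial node is the image of the initial node. We call $h$ *faithful* if $h(v)=h(w)$ implies $v\approx w$.

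**Lemma 3.** *If $h$ is faithful, then every node $v$ of $\mathcal V$ is bisimilar to the node $h(v)$ of $h(\mathcal V)$.*

*Proof.* We check that $\{(v,h(w))\mid v\approx w\}$ is a bisimulation. An edge $v\to v'$ is matched by some $w\to w'$ with $v'\approx w'$, and hence by $h(w)\to h(w')$. Conversely, an edge leaving $h(w)$ is the image of an edge $u\to u'$ with $h(u)=h(w)$. Then $u\approx w\approx v$, so it is matched by some $v\to v'$ with $v'\approx u'$. ∎

In a *game graph*, each label consists of an action and a priority, and every node has an outgoing edge for every action. The player picks an action and Nature picks an edge with that action, under perfect information. The player wins if the priorities satisfy the parity condition. Game graphs with bisimilar initial nodes have the same winner, since a strategy can be copied along a matching path.

### 4.2 Types

Let $\Theta$ be a finite alphabet. Let $\mu$ and $\nu$ be the state functions of semi-automata over $\Theta$ and $\Theta\times\Theta$, each with at most $S$ states. The *types* of a word $v\in\Theta^*$ are
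$$h_0(v)=\mu(v),\qquad h_{k+1}(v)=\Bigl(h_k(v),\ \bigl\{(\nu(v,v'),h_k(v'))\mid v'\in\Theta^{|v|}\bigr\}\Bigr).$$
Each type determines the lower ones. The definition also gives the following *extension property*: if $h_{k+1}(v)=h_{k+1}(w)$, then for every $v'\in\Theta^{|v|}$ there is $w'\in\Theta^{|w|}$ with $\nu(v,v')=\nu(w,w')$ and $h_k(v')=h_k(w')$.

**Lemma 4.** *The map $h_k$ is the state function of a semi-automaton with at most $\exp_k(4S^2)$ states, which can be constructed in time polynomial in this bound and in $|\Theta|$.*

*Proof.* We denote transitions by a dot and use induction on $k$. If $h_{k+1}(v)=(p,X)$, then
$$h_{k+1}(vc)=\bigl(p\cdot c,\ \{(q\cdot(c,c'),\,p'\cdot c')\mid(q,p')\in X,\ c'\in\Theta\}\bigr).$$
The number $T_k$ of values of $h_k$ satisfies $T_0\le S$ and $T_{k+1}\le T_k2^{ST_k}\le2^{2ST_k}$. Thus $4ST_{k+1}\le2^{4ST_k}$, which gives the bound. The reachable states are generated level by level, using the displayed rule. ∎

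## 5 Solving Games with Regular Indistinguishability

Fix a game $\mathcal G$ of depth at most $d$. By Lemma 1, we may assume $d<n$, where $n$ is the number of accepting states of $\mathcal A$.

### 5.1 Pre-processing

Let $W^\circ=\{\pi\mid\pi'\in W\text{ for all }\pi'\sim\pi\}$. The set of plays following a strategy is closed under $\sim$, so $W$ and $W^\circ$ have the same winning strategies.

A Büchi automaton of polynomial size recognises the complement of $W^\circ$. It guesses $\pi'$, checks that $\mathcal A$ stays in accepting states on $(\pi,\pi')$, and runs $\mathcal B$ on $\pi'$. By (F1) and a shift of priorities, $W^\circ$ is recognised by a deterministic parity automaton $\mathcal D$ of exponential size. Its priorities are smaller than an even number $E$ that is polynomial in $|\mathcal G|$. We write $\mathcal D(\tau)$ for the state reached on $\tau$, and $\Omega(\tau)$ for the priority of that state.

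### 5.2 The revision game

We define a game graph $\mathcal R$ in which every past stage carries a counter. The nodes are all pairs $(\tau,\kappa)$ with $\tau\in\Gamma^*$ and $\kappa\in\{0,\dots,d\}^{|\tau|}$. We also view them as words over $\Theta=\Gamma\times\{0,\dots,d\}$. The initial node is the empty word.

Nature selects a *rank* $r\in\{0,\dots,d\}$. It may then rewrite the moves whose counter is below $r$, and all those counters are incremented. Formally, let $\mathrm{inc}_r(i)=i+1$ for $i<r$ and $\mathrm{inc}_r(i)=i$ otherwise. Maps on counters are applied to words letter by letter. For each move $c$, there is an edge of rank $r$
$$(\tau,\kappa)\longrightarrow(\tau'c,\ \mathrm{inc}_r(\kappa)\,0)$$
whenever $\tau'\sim\tau$ and $\tau'[t]=\tau[t]$ for all $t$ with $\kappa[t]\ge r$. Its action is $\mathrm{act}(c)$. Its priority is $(d-r)E+p$, where the *report* $p$ is
$$p=\begin{cases}\Omega(\tau'c)&\text{if }r=0,\\ \min\{\Omega(\tau'(t))\mid\kappa[t]=r-1\}&\text{if }r\ge1,\end{cases}$$
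with $\min\varnothing=E-1$. Thus an edge reports on the stages whose counter has just reached $r$.

**Lemma 5.** *Along every infinite path from the initial node of $\mathcal R$, the histories converge letter by letter to a play $\pi$. The path satisfies the parity condition if and only if $\pi\in W^\circ$.*

*Proof.* A counter never decreases, is at most $d$, and increases whenever its move is changed. This gives convergence.

Let $r$ be the largest rank used infinitely often, and fix a point of the path after which no larger rank is used. Edges of rank $r$ have smaller priorities than edges of lower rank, and $E$ is even. So it suffices to show that the reports of the edges of rank $r$ have limit inferior $\liminf_t\Omega(\pi(t))$.

If $r=0$, no move is changed after the fixed point, and the reports are the successive values $\Omega(\pi(t))$.

Let $r\ge1$, and consider a stage $t$ created after the fixed point. Its counter starts at $0$ and is incremented by each edge of rank $r$ until it equals $r$. No edge of lower rank can raise it from $r-1$ to $r$. Hence exactly one edge of rank $r$ is taken while $\kappa[t]=r-1$.

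All counter words on the path are non-increasing, because the increment maps are monotone. After that edge, the stages $1,\dots,t$ therefore all have counters at least $r$, and their moves never change again. So stage $t$ contributes exactly $\Omega(\pi(t))$ to the report of that edge.

Each of the finitely many earlier stages contributes to at most one report of rank $r$. Thus, apart from finitely many edges and stages, the edges of rank $r$ divide the stages into disjoint finite sets and report the minimum of $\Omega(\pi(t))$ on each. Empty sets give the largest value $E-1$. The two limits inferior are therefore equal. ∎

**Lemma 6.** *If the player has a winning strategy in $\mathcal G$, then she wins $\mathcal R$.*

*Proof.* Given a winning strategy $s$, she plays $s(\tau)$ at $(\tau,\kappa)$. If $\tau$ follows $s$, then so does every $\tau'c$ with $\tau'\sim\tau$ and $\mathrm{act}(c)=s(\tau)$. Hence all histories on the resulting path follow $s$, and so does their limit. The limit lies in $W^\circ$, and Lemma 5 applies. ∎

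For the converse, the player tracks the least history that she considers possible. The depth bound ensures that the changes of this history are legal revisions.

**Lemma 7.** *There is a map $\mathrm{can}:\Gamma^*\to\Theta^*$, constant on information sets, such that:*

1. *the history in $\mathrm{can}(\tau)$ is indistinguishable from $\tau$;*
2. *for all $\tau$ and $c$, there is an edge from $\mathrm{can}(\tau)$ to $\mathrm{can}(\tau c)$ with action $\mathrm{act}(c)$;*
3. *the relation $\{(\tau,\mathrm{can}(\tau))\mid\tau\in\Gamma^*\}$ is effectively recognised by a synchronous automaton.*

*Proof.* Order $\Gamma$, and let $\mathrm{rep}(\tau)$ be the lexicographically least element of $[\tau]_\sim$. Its prefix of length $t$ is the least element of $H_t(\tau)$. Let $\chi_t(\tau)$ count the indices $\ell$ with $t\le\ell<|\tau|$ for which $\mathrm{rep}(\tau(\ell))$ and $\mathrm{rep}(\tau(\ell+1))$ have different prefixes of length $t$. Then $\chi_t(\tau)\le\mathrm{sh}_t(\tau)\le d$. Define
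$$\mathrm{can}(\tau)=(\mathrm{rep}(\tau),\kappa_\tau),\qquad\kappa_\tau[t]=\max\{\chi_{t'}(\tau)\mid t\le t'\le|\tau|\}.$$
By perfect recall, this depends only on $[\tau]_\sim$. The first property is immediate.

For the second, write $\mathrm{rep}(\tau c)=\tau'c'$. Then $\tau'\sim\mathrm{rep}(\tau)$ and $\mathrm{act}(c')=\mathrm{act}(c)$. Let $u$ be the length of the longest common prefix of $\tau'$ and $\mathrm{rep}(\tau)$. In passing from $\tau$ to $\tau c$, the number $\chi_t$ stays the same for $t\le u$ and grows by one for $u<t\le|\tau|$. For the new stage it is $0$.

If $u=|\tau|$, an edge of rank $0$ works. Otherwise, let $r=\kappa_\tau[u+1]+1$. This equals $\kappa_{\tau c}[u+1]$, so $r\le d$.

- For $u<t\le|\tau|$, we have $\kappa_\tau[t]<r$, so the move may be changed. Also $\kappa_{\tau c}[t]=\kappa_\tau[t]+1$.
- For $t\le u$, the move is unchanged. Here $\kappa_\tau[t]\ge r-1$ and $\kappa_{\tau c}[t]=\max(\kappa_\tau[t],r)$.

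In both cases $\kappa_{\tau c}[t]=\mathrm{inc}_r(\kappa_\tau[t])$, so we have an edge of rank $r$.

For the third property, consider words with the relation $\sim$, the prefix order, the equal-length relation, and predicates for the last letter. Represent stages by prefixes. The lexicographic order and $\mathrm{rep}$ are first-order definable. For each $i\le d$, so is the condition $\chi_t(\tau)\ge i$, by quantifying over $i$ distinct prefixes of $\tau$. Hence $\mathrm{can}$ is definable, and (F3) applies. ∎

**Lemma 8.** *If $\sigma:\Theta^*\to A$ is a positional winning strategy in $\mathcal R$, then $\sigma\circ\mathrm{can}$ is a winning strategy in $\mathcal G$. If $\sigma$ is regular, then $\sigma\circ\mathrm{can}$ is effectively regular.*

*Proof.* The map $\sigma\circ\mathrm{can}$ is constant on information sets. Let $\pi$ follow it. By Lemma 7, the nodes $\mathrm{can}(\pi(t))$ form a path from the initial node that follows $\sigma$. By Lemma 5, its limit $\pi'$ lies in $W^\circ$. Each $\pi'(t)$ is a prefix of $\mathrm{rep}(\pi(\ell))$ for large $\ell$, so $\pi'\sim\pi$. Hence $\pi\in W$. Regularity follows from Lemma 7(3) and (F3). ∎

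### 5.3 A finite image of the revision game

We apply Section 4.2 to the nodes of $\mathcal R$, with
$$\mu(\tau,\kappa)=\Bigl(\delta(\tau,\tau),\ \mathcal D(\tau),\ \{(\kappa[t],\Omega(\tau(t)))\mid1\le t\le|\tau|\}\Bigr),$$
$$\nu\bigl((\tau,\kappa),(\tau',\kappa')\bigr)=\begin{cases}\bigl(\delta(\tau,\tau'),\ \{\kappa[t]\mid\tau[t]\ne\tau'[t]\}\bigr)&\text{if }\kappa=\kappa',\\ \bot&\text{otherwise.}\end{cases}$$
Both are state functions of semi-automata with at most $S=2^{\mathrm{poly}(|\mathcal G|)}$ states.

**Lemma 9.** *The map $h_d$ is faithful on $\mathcal R$.*

*Proof.* Let $Z$ consist of all pairs of nodes
$$(\tau x,\ g(\kappa)\gamma)\quad\text{and}\quad(\xi x,\ g(\eta)\gamma),$$
where $(x,\gamma)\in\Theta^*$ and, for some $k\in\{0,\dots,d\}$,
$$g:\{0,\dots,d\}\to\{k,\dots,d\}\qquad\text{and}\qquad h_{d-k}(\tau,\kappa)=h_{d-k}(\xi,\eta).$$
Taking $k=0$, the identity for $g$, and an empty suffix shows that $Z$ contains all pairs with equal $h_d$. We show that $Z$ is a bisimulation. Since it is symmetric, one direction suffices.

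Consider an edge of rank $r$ from the first node to $(\tau'x'c,\ \mathrm{inc}_r(g(\kappa)\gamma)\,0)$, where $|\tau'|=|\tau|$. We claim that there are $\xi'$ and $k'\le d$ such that:

- (i) $\nu((\tau,\kappa),(\tau',\kappa))=\nu((\xi,\eta),(\xi',\eta))$;
- (ii) $h_{d-k'}(\tau',\kappa)=h_{d-k'}(\xi',\eta)$;
- (iii) all values of $\mathrm{inc}_r\circ g$ are at least $k'$.

If $r\le k$, no counter in $g(\kappa)$ is below $r$, so $\tau'=\tau$. Take $\xi'=\xi$ and $k'=k$. Then (ii) and (iii) hold by assumption. Condition (i) holds because equality of $\mu$ gives $\delta(\tau,\tau)=\delta(\xi,\xi)$.

If $r>k$, then $d-k\ge1$. Take $k'=k+1$, which satisfies (iii). The extension property gives a word $(\xi',\eta')$ matching $(\tau',\kappa)$. The common value of $\nu$ is not $\bot$, so $\eta'=\eta$. This gives (i) and (ii), and proves the claim.

By (i) and (1), we have $\xi'x'\sim\xi x$. If $\xi'[t]\ne\xi[t]$, then (i) gives $\eta[t]=\kappa[t']$ for some $t'$ with $\tau'[t']\ne\tau[t']$, so $g(\eta[t])<r$. The changes from $x$ to $x'$ are allowed on both sides. Hence there is an edge of rank $r$ from the second node to $(\xi'x'c,\ \mathrm{inc}_r(g(\eta)\gamma)\,0)$.

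The two edges have the same action. They also have the same report, since (ii) implies $\mu(\tau',\kappa)=\mu(\xi',\eta)$. Indeed, the third component of $\mu$, together with $g$, determines the contributions of the stages in $\tau'$ and $\xi'$. The second component determines those of the common suffix.

Finally, the targets are related by $Z$, with witnesses $k'$, $\mathrm{inc}_r\circ g$, and the suffix $(x'c,\ \mathrm{inc}_r(\gamma)\,0)$. ∎

We can now assemble the decision procedure.

**Theorem 1.** *The synthesis problem is decidable for games with a regular indistinguishability relation and an arbitrary $\omega$-regular winning condition. For games of depth at most $d$, it is solvable in time $\exp_{d+1}(\mathrm{poly}(|\mathcal G|))$, where the polynomial does not depend on $d$. If a winning strategy exists, a finite-state one can be constructed.*

*Proof.* If the player wins $\mathcal G$, then she wins $\mathcal R$ by Lemma 6, and hence $h_d(\mathcal R)$ by Lemmas 3 and 9.

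Conversely, if she wins $h_d(\mathcal R)$, she has a positional winning strategy $\sigma$ there. The map $h_d$ sends paths to paths with the same labels, so $\sigma\circ h_d$ wins $\mathcal R$. This strategy is regular by Lemma 4. By Lemma 8, $\sigma\circ h_d\circ\mathrm{can}$ is a finite-state winning strategy in $\mathcal G$.

It remains to compute $h_d(\mathcal R)$. For each rank $r$, form the product semi-automaton that reads triples $(\tau,\tau',\kappa)$ and computes
$$h_d(\tau,\kappa),\qquad h_d(\tau',\mathrm{inc}_r(\kappa)),\qquad\mu(\tau',\kappa),\qquad\nu((\tau,\kappa),(\tau',\kappa)).$$
The last value tells whether the revision is allowed at rank $r$. For each move $c$, the other three give the source, the target, and the priority of the image edge. So the edges can be read off the reachable states, in time polynomial in $\exp_d(4S^2)$ and $|\mathcal G|$. There are at most $(d+1)E$ priorities, and (F2) yields the stated bound. ∎

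### 5.4 A matching lower bound

Fix $d\ge0$ and an alternating Turing machine $M$ that uses space $\exp_d(m)$ on input $w$, where $m\ge\max(2,|w|)$ is polynomial in $|w|$. We assume that each non-halting configuration has two successors, numbered $0$ and $1$. We build a game whose two-tape automaton has only $d+1$ accepting states. The player writes a computation of $M$, and Nature challenges it.

*Information.* An action is a letter of the text that the player writes. A move has a public part and one bit on each of the *tracks* $0,\dots,d$. A bit $1$ on a track is a *mark*. The public part consists of the action, a bit chosen by Nature, and possibly a *signal* in $\{0,\dots,d\}$.

Two histories are indistinguishable if their public parts agree and, for each stage with a signal $j\ge1$, their tracks $j,\dots,d$ agree up to that stage. Track $0$ is never disclosed. The two-tape automaton stores the largest track $i\ge1$ on which a difference has occurred, including the current stage, or $i=0$ if there is none. It rejects if the public parts differ or a signal $j$ with $1\le j\le i$ occurs.

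*Blocks.* A *$0$-block* is one of $m$ digits $\langle0\rangle,\dots,\langle m-1\rangle$, with the obvious value. The first digit is *minimal* and the last is *maximal*. For $1\le j\le d+1$, a *$j$-block*, or block of *level* $j$, is a word
$$[_j\ z_0\,b_0\ \cdots\ z_\ell\,b_\ell\ ]_j.$$
The $z_i$ are $(j-1)$-blocks, called its *addresses*, and $b_i$ is the *entry* at $z_i$. We require that $z_0$ is minimal and that $z_\ell$ is the only maximal address. For $j=1$ we require $z_i=\langle i\rangle$.

For $j\le d$, the entries are bits and the value of the block is $\sum_ib_i2^i$. The block is minimal if all entries are $0$, and maximal if all are $1$. For $j=d+1$, the entries are tape symbols, exactly one of which also carries a state of $M$.

All digits are *correct*. A block of higher level is correct if each $z_i$ is correct and has value $i$. By induction, for $j\le d$ there is exactly one correct $j$-block of each value below $\exp_j(m)$, and a correct $(j+1)$-block has all of them as addresses.

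*Computation.* The player must first write a sequence $C_0e_0C_1e_1\cdots C_f$ of $(d+1)$-blocks and bits. The entries of $C_0$ must spell the initial configuration, padded with blanks. The state in $C_f$ must be accepting, and the earlier states non-halting. If the state in $C_i$ is universal, Nature's public bit at that stage counts as $e_i$.

A pair $(p,q)$ of occurrences of blocks of equal level is *opposed* in the following two cases, and in a third given below.

- (a) There are consecutive addresses $x,y$ of some block such that $p$ is an address of $x$ and $q$ is an address of $y$, and the entry at $q$ differs from the bit that incrementing $x$ produces at $p$. That bit is the entry at $p$, flipped if all earlier entries of $x$ are $1$.
- (b) For some $i$, $p$ is an address of $C_i$ and $q$ is an address of $C_{i+1}$, and the entry at $q$ differs from the symbol that transition $e_i$ produces at $p$. That symbol depends only on $e_i$ and the entries at $p$ and its neighbours.

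*Challenges.* The stage after $C_f$ is a *challenge stage*. At such a stage, Nature must give a signal $j$ that is smaller than those of all earlier challenges. Moreover, track $j$ must then carry exactly two marks, on the first letters of an opposed pair $(p,q)$ of $j$-blocks. Otherwise the player wins.

If $j=0$, the player wins exactly when the digits $p$ and $q$ differ. If $j\ge1$, she must write a $(j-1)$-block $z$ and a bit $b$, and another challenge stage follows. Her response claims that $p$ has entry $b$ at address $z$, while $q$ does not. It creates new opposed pairs:

- (c) $(p',z)$, where $p'$ is an address of $p$ with entry $1-b$, or an address of $q$ with entry $b$.

The player loses if she violates the syntax before winning, or never reaches a win. The winning condition ignores signals outside challenge stages.

This is a reachability condition for a deterministic automaton. The automaton parses the text and runs one monitor per track. For cases (a) and (b), a monitor stores a bounded number of flags and entries. For case (c), the monitor of track $j$ also records whether its first mark lies in the block marked first, or in the block marked second, on track $j+1$. Only the checks on digits and on $w$, and the storage of the two digits marked on track $0$, depend on $m$. So the game can be built in time polynomial in $m$ for fixed $d$ and $M$, and in elementary time in general.

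**Lemma 10.** *The player has a winning strategy in this game if and only if $M$ accepts $w$.*

*Proof.* Call an opposed pair a *flaw* if it consists of two copies of the same correct block. A correct block contains no flaw.

An incorrect $j$-block contains a flaw of level below $j$. To see this, take an incorrect sub-block of least level. That level is at least $2$, its addresses are correct, and the first has value $0$. So it has consecutive addresses $x,y$ such that $x$ is not maximal and $y$ is not its increment. A position where $y$ differs from the increment gives a flaw of type (a).

Suppose that $M$ accepts $w$. The player writes the true configurations as correct blocks, and makes existential choices that force acceptance. Her text then has no flaw. At a legal challenge $j\ge1$ she sees track $j$, and hence the pair $(p,q)$. These blocks are correct and different. She answers with an address $z$ at which they differ, and the entry $b$ of $p$ there. This creates no flaw. At a legal challenge $j=0$, the two digits differ, since there is no flaw. The levels decrease, so she wins. Her choices use only public parts and disclosed tracks, and so define a strategy.

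Suppose that $M$ does not accept $w$, and let $s$ be any strategy. Nature first gives no marks or signals. While the written configurations are the true ones, it chooses universal transitions that avoid acceptance. If the player does not complete the computation, she loses. Otherwise, some $C_i$ is incorrect, or all are correct and there is a first wrong successor. In either case the text has a flaw, of some level $j\le d$.

We thus have a history $\tau$ and a level $j$ with the following properties:

- $\tau$ follows $s$, is not yet won, and ends just before a challenge stage;
- all signals in $\tau$ exceed $j$, and tracks $0,\dots,j$ carry no marks;
- the text contains a flaw $(p,q)$ of level $j$.

We show by induction on $j$ that $s$ then admits a losing play. Obtain $\tau'$ from $\tau$ by marking $p$ and $q$ on track $j$. This track has not been disclosed, so $\tau'\sim\tau$, and $\tau'$ follows $s$. Earlier challenges remain legal. Continue $\tau'$ with signal $j$. If $j=0$, the player loses.

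Otherwise, Nature adds no further marks or signals during the response. The player loses unless she completes a response $z,b$. If $z$ is incorrect, it contains a flaw. If $z$ is correct, it is an address of both $p$ and $q$, with the same entry, which gives a flaw of type (c). Either way there is a flaw of level below $j$, and the induction hypothesis applies. ∎

**Theorem 2.** *The synthesis problem is:*

1. *$(d+1)$-EXPTIME-complete for games of depth at most $d$, for every $d\ge0$;*
2. *$n$-EXPTIME-complete for two-tape automata with at most $n$ accepting states, for every $n\ge1$;*
3. *TOWER-complete in general.*

*The lower bounds hold for reachability conditions.*

*Proof.* The upper bounds follow from Theorem 1 and Lemma 1. The game of Lemma 10 uses $d+1$ accepting states, and so has depth at most $d$. With (F4), this gives the first two lower bounds. A problem in TOWER is decided in space $\exp_d(m)$ with $d$ elementary in $|w|$. For such $d$ the reduction is elementary, which gives the third. ∎

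The game above is also a FIP game with $d$ observers, where observer $j$ sees track $j$. Together with Lemma 2, this yields the following extension of [BDS23, Theorem 3].

**Corollary 11.** *The synthesis problem for FIP games with $k$ observers is $(k+1)$-EXPTIME-complete for arbitrary $\omega$-regular winning conditions, visible or not.*

## 6 Rectangular Morphisms

Let $\sim$ be a regular indistinguishability relation of depth at most $d$, and let $\lambda$ be a regular colouring of histories. Following [BDS23], a *rectangular morphism* is a map $f$ from $\Gamma^*$ to a finite set such that $f(\tau)=f(\xi)$ implies
$$f([\tau]_\sim)=f([\xi]_\sim),\qquad f(\tau c)=f(\xi c)\ \text{ for all }c\in\Gamma,\qquad\lambda(\tau)=\lambda(\xi).$$

Consider the graph $\mathcal K$ on $\Gamma^*$ with an edge $\tau\to\tau c$ labelled $c$ for each move $c$, and an edge $\tau\to\tau'$ labelled $(\sim,\lambda(\tau))$ for each $\tau'\sim\tau$. The map sending a history to its bisimilarity class in $\mathcal K$ satisfies the three conditions. We must show that it has finitely many values.

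We use types over $\Theta=\Gamma$. Now $\nu=\delta$, and $\mu(\tau)$ consists of $\delta(\tau,\tau)$ and the state reached on $\tau$ by the automaton for $\lambda$. A path in $\mathcal K$ may rewrite a prefix arbitrarily often, so the proof of Lemma 9 does not carry over directly. Instead, we match all rewritings from one pair of reference prefixes, and replace that pair only when the hindsight set shrinks.

**Lemma 12.** *The map $h_{d+1}$ is faithful on $\mathcal K$.*

*Proof.* Let $Z$ consist of the pairs $(\tau_1y,\xi_1y)$ for which there are $k\in\{0,\dots,d\}$, a prefix $y_0$ of $y$, and histories $\tau_0,\xi_0$ of the same lengths as $\tau_1,\xi_1$, such that, with $t=|\tau_1|$:

- (a) $h_{d+1-k}(\tau_0)=h_{d+1-k}(\xi_0)$;
- (b) $\delta(\tau_0,\tau_1)=\delta(\xi_0,\xi_1)$ and $h_{d-k}(\tau_1)=h_{d-k}(\xi_1)$;
- (c) $\tau_0\in H_t(\tau_1y_0)$ and $\mathrm{sh}_t(\tau_1y_0)\ge k$.

Every pair with equal $h_{d+1}$ belongs to $Z$, with $k=0$, empty $y$, and $(\tau_0,\xi_0)=(\tau_1,\xi_1)$. We show that $Z$ is a bisimulation. It is closed under appending a common move, and related histories have the same colour by (b). It remains to match the $\sim$-edges.

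First, the witnesses can be chosen with $y_0=y$. This is clear if $\tau_0\in H_t(\tau_1y)$. Otherwise, the hindsight set has shrunk between $\tau_1y_0$ and $\tau_1y$, so
$$k+1\le\mathrm{sh}_t(\tau_1y)\le d.$$
Replace $(\tau_0,\xi_0,k,y_0)$ by $(\tau_1,\xi_1,k+1,y)$. The new (a) and (b) follow from the old (b), since $\mu$ records $\delta(\tau_1,\tau_1)$. The new (c) holds because $\tau_1\in H_t(\tau_1y)$.

With $y_0=y$, condition (c) gives a word $x$ with $\tau_0x\sim\tau_1y$. By (b) and (1), also $\xi_0x\sim\xi_1y$.

Call $\tau_2\in\Gamma^{|\tau_0|}$ and $\xi_2\in\Gamma^{|\xi_0|}$ *partners* if $\delta(\tau_0,\tau_2)=\delta(\xi_0,\xi_2)$ and $h_{d-k}(\tau_2)=h_{d-k}(\xi_2)$. By (a) and the extension property, every $\tau_2$ has a partner, and so does every $\xi_2$. For partners and any word $z$, transitivity and (1) give
$$\tau_1y\sim\tau_2z\iff\tau_0x\sim\tau_2z\iff\xi_0x\sim\xi_2z\iff\xi_1y\sim\xi_2z.$$
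So a $\sim$-edge on either side is matched by passing to a partner. The targets $(\tau_2z,\xi_2z)$ belong to $Z$, with the same $\tau_0,\xi_0,k$ and with $y_0=z$. Here (c) is preserved because $H_t$ and $\mathrm{sh}_t$ are constant on information sets. ∎

**Theorem 3.** *Every game with a regular indistinguishability relation and a regular colouring has a rectangular morphism. If the depth is at most $d$, one can be constructed in $(d+1)$-fold exponential time.*

*Proof.* By Lemmas 4 and 12, bisimilarity on $\mathcal K$ has at most $\exp_{d+1}(4S^2)$ classes, where $S$ is now polynomial in the input size. Its quotient map is therefore a rectangular morphism.

To compute it, build $h_{d+1}(\mathcal K)$. The move edges are the transitions of the semi-automaton for $h_{d+1}$. The $\sim$-edges are read off the reachable states of the product of $\mathcal A$ with two copies of that semi-automaton. By Lemma 3, two histories are bisimilar exactly when their images are. Bisimilarity on the finite image is computed in polynomial time by partition refinement. ∎

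Two published results take a rectangular morphism and a visible colouring as their hypothesis. First, the game is then equivalent to a finite game of perfect information, for every objective on colours [BDS23, Theorem 1 and Lemmas 1–2]. Second, it is decidable whether a randomised strategy wins a reachability or Büchi objective with probability one [DS24]. Both algorithms use only the transitions of the morphism and the images of $\sim$ and $\lambda$, which the proof above computes.

**Corollary 13.** *For games with a regular indistinguishability relation and a visible regular colouring, synthesis is decidable for every objective that is decidable on finite games of perfect information, such as mean payoff. Almost-sure winning is decidable for reachability and Büchi objectives.*

## 7 Two Active Players

Suppose now that two players choose actions simultaneously, each with her own indistinguishability relation, and that Nature picks a move carrying both actions. Each player sees her own action. We ask for a pair of strategies such that all plays following both are winning.

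With finite observation alphabets, this is decidable when one player's information refines the other's [PR90, KV01, BMvdB18]. We show that it is undecidable for regular relations. Nature can decide late which of two views to disclose, so one player can be made to act for both parties of a consensus game in the sense of [BvdB15].

**Theorem 4.** *Synthesis for two active players is undecidable, even if the winning condition is a regular safety condition, Player 1 has perfect information, and the relation of Player 0 is given by a FIP with two observers.*

*Proof.* Let $M$ be a deterministic Turing machine. Write configurations as words over an alphabet $\Lambda$, padded with blanks. Let $C\vdash C'$ be the successor relation between configurations of equal length. Halting configurations have no successor, nor do those whose head would leave the word.

Both players have actions $\{0,1\}$. Besides the actions, a move carries a letter of $\Lambda$ on each of two tracks, and possibly a signal $i\in\{1,2\}$. Observer $i$ sees track $i$. Player 0 sees her own actions and the signals, and receives the view of observer $i$ on signal $i$.

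Suppose the first signal occurs at stage $\ell+1$. Let $C,C'$ be the first $\ell$ letters of the two tracks. Let $b$ be the action of Player 1 at stage $\ell+1$, which is chosen before the signal. Let $b'$ be the action of Player 0 at stage $\ell+2$. The play is losing if $C,C'$ are configurations with $C=C'$ or $C\vdash C'$, and one of the following holds:

- $b\ne b'$;
- $C$ is an initial configuration on empty input and $b=1$;
- $C$ is halting and $b=0$.

All other plays are winning. This is a regular safety condition.

Assume that $M$ does not halt on empty input. Let $f(C)=1$ if $C$ reaches a halting configuration by $\vdash$, and $f(C)=0$ otherwise. Then $f$ is $0$ on initial configurations, and by determinism $C\vdash C'$ implies $f(C)=f(C')$. The players win if Player 1 applies $f$ to the current content of track 1, and Player 0 applies $f$ to the first $\ell$ letters of the disclosed track.

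Assume that $M$ halts, by a computation $C_0\vdash\dots\vdash C_e$ on words of some length $\ell$, and suppose there is a winning pair of strategies. Fix the track letters at stage $\ell+1$. Before the first signal, Player 0 learns nothing. Her answer is therefore a function $g_1(C)$ after signal $1$, and a function $g_2(C')$ after signal $2$.

The action $b$ does not depend on the signal, so $g_1(C)=b=g_2(C')$ whenever $C=C'$ or $C\vdash C'$. Consequently,
$$0=g_1(C_0)=g_2(C_1)=g_1(C_1)=\dots=g_1(C_e)=1,$$
a contradiction. Thus the players can win exactly when $M$ does not halt. ∎

## References

[BBBFS22] B. Bérard, B. Bollig, P. Bouyer, M. Függer, and N. Sznajder. Synthesis in presence of dynamic links. *Information and Computation*, 289, 2022.

[BBF+26] B. Bollig, P. Bouyer-Decitre, M. Függer, D. Ghosh, T. Nowak, and N. Sznajder. Distributed LTL synthesis under arbitrary message adversaries. arXiv:2611.04561, 2026.

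[BD23] D. Berwanger and L. Doyen. Observation and distinction. Representing information in infinite games. *Theory of Computing Systems*, 67(1):4–27, 2023.

[BDS23] D. Berwanger, L. Doyen, and T. Soullard. Synthesising full-information protocols. arXiv:2307.01063, 2023. Statement numbers refer to this version.

[BDS25] D. Berwanger, L. Doyen, and T. Soullard. Synthesising full-information protocols. In *Proc. of FSTTCS*, LIPIcs 360, article 13, 2025.

[BL69] J. R. Büchi and L. H. Landweber. Solving sequential conditions by finite-state strategies. *Transactions of the AMS*, 138:295–311, 1969.

[BMP15] L. Bozzelli, B. Maubert, and S. Pinchinat. Uniform strategies, rational relations and jumping automata. *Information and Computation*, 242, 2015.

[BMvdB18] D. Berwanger, A. B. Mathew, and M. van den Bogaard. Hierarchical information and the synthesis of distributed strategies. *Acta Informatica*, 55(8):669–701, 2018.

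[BvdB15] D. Berwanger and M. van den Bogaard. Consensus game acceptors. In *Proc. of DLT*, 2015.

[CDHR07] K. Chatterjee, L. Doyen, T. A. Henzinger, and J.-F. Raskin. Algorithms for omega-regular games with imperfect information. *Logical Methods in Computer Science*, 3(3), 2007.

[CKS81] A. K. Chandra, D. C. Kozen, and L. J. Stockmeyer. Alternation. *Journal of the ACM*, 28(1):114–133, 1981.

[DGK06] A. Dawar, E. Grädel, and S. Kreutzer. Backtracking games and inflationary fixed points. *Theoretical Computer Science*, 350, 2006.

[DS24] L. Doyen and T. Soullard. Regular games with imperfect information are not that regular. In *Proc. of CONCUR*, 2024. arXiv:2403.20133.

[GGMW13] B. Genest, H. Gimbert, A. Muscholl, and I. Walukiewicz. Asynchronous games over tree architectures. In *Proc. of ICALP*, LNCS 7966, pages 275–286, 2013.

[KN95] B. Khoussainov and A. Nerode. Automatic presentations of structures. In *Logic and Computational Complexity*, LNCS 960, 1995.

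[KV01] O. Kupferman and M. Y. Vardi. Synthesizing distributed systems. In *Proc. of LICS*, pages 389–398, 2001.

[Mey98] R. van der Meyden. Common knowledge and update in finite environments. *Information and Computation*, 140(2), 1998.

[Pit07] N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Logical Methods in Computer Science*, 3(3), 2007.

[PR90] A. Pnueli and R. Rosner. Distributed reactive systems are hard to synthesize. In *Proc. of FOCS*, pages 746–757, 1990.

[Rei84] J. H. Reif. The complexity of two-player games of incomplete information. *Journal of Computer and System Sciences*, 29(2):274–301, 1984.

[Sch16] S. Schmitz. Complexity hierarchies beyond elementary. *ACM Transactions on Computation Theory*, 8(1), 2016.

[Ser06] O. Serre. Games with winning conditions of high Borel complexity. *Theoretical Computer Science*, 350, 2006.

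[Sto74] L. J. Stockmeyer. *The Complexity of Decision Problems in Automata Theory and Logic*. PhD thesis, MIT, 1974.

[Zie98] W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theoretical Computer Science*, 200:135–183, 1998.
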